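# A short proof of the adiabatic limit theorem for monopoles on Seifert manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicolaescu proved that Seiberg–Witten monopoles on a Seifert manifold subconverge to solutions of a decoupled system as the fibres shrink. For a restricted range of circle bundles and spin$^c$ structures, he also proved that every decoupled solution is such a limit. We give short proofs of both theorems, with all the analysis done in one fixed metric. The converse follows from an exact formula and needs none of the original restrictions. We also show that, for short fibres, one component of the spinor vanishes identically.

## 1. The theorem

Let $(N,g)$ be a closed, connected, oriented Riemannian 3-manifold with a unit Killing field $\zeta$. Assume that the dual 1-form $\eta$ satisfies
$$d\eta=2\lambda *\eta$$
for a constant $\lambda$. These are the $(K,\lambda)$-manifolds of [N1]. The orbits of $\zeta$ need not be closed. For $\delta\ge1$, let $g_\delta$ be the metric obtained from $g$ by dividing lengths in the $\zeta$-direction by $\delta$.

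Fix a spin structure and a Hermitian line bundle $L$. Let $S$ be the spinor bundle twisted by $L$, with Clifford multiplication $c$. We use oriented $g$-orthonormal frames $(e_0=\zeta,e_1,e_2)$, with dual coframes $(e^0=\eta,e^1,e^2)$. Replacing $\zeta$ by $\delta\zeta$ identifies the spinor bundles of $g$ and $g_\delta$. Write a spinor as $\phi=\alpha+\beta$, where $c(\eta)\alpha=i\alpha$ and $c(\eta)\beta=-i\beta$.

The Seiberg–Witten equations of $g_\delta$, for a smooth unitary connection $A$ on $L$ and a smooth spinor $\phi$, are
$$D_{A,\delta}\phi=0,\qquad c_\delta(*_\delta F_A)=\phi\phi^*-\tfrac12|\phi|^2. \tag{SW$_\delta$}$$
Here $D_{A,\delta}$ is the Dirac operator defined by $A$ and the Levi-Civita connection of $g_\delta$.

Locally, $N$ is a Riemannian submersion over a surface of orbits. The *adiabatic connection* on $TN$ makes $\zeta$ parallel, and on $\ker\eta$ it is the pullback of the Levi-Civita connection of that surface. Together with $A$, it induces a connection $\nabla$ on $S$. Put $c_j=c(e^j)$, $\nabla_j=\nabla_{e_j}$, and
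$$Z_A=c_0\nabla_0,\qquad T_A=c_1\nabla_1+c_2\nabla_2,\qquad q(\phi)=-\tfrac i2\big(|\alpha|^2-|\beta|^2\big)*\eta .$$
An *adiabatic solution* is a smooth pair $(A,\phi)$ such that
$$Z_A\phi=T_A\phi=0,\qquad F_A=q(\phi),\qquad \alpha\equiv0\ \text{ or }\ \beta\equiv0 .$$
In particular, $F_A(\zeta,\cdot)=0$.

All norms refer to the fixed metric $g$. We write $\|\cdot\|$ for the $L^2$ norm, $(\cdot,\cdot)$ for the real $L^2$ inner product, and $H^k=W^{k,2}$.

**Theorem.**

**(A)** *Let $(A_n,\phi_n)$ solve $(\mathrm{SW}_{\delta_n})$, where $\delta_n\to\infty$. After gauge transformations, a subsequence converges in $H^1$ to an adiabatic solution.*

**(B)** *Let $(A,\phi)$ be any adiabatic solution. For all large $\delta$ there is a solution $(A_\delta,\phi_\delta)$ of $(\mathrm{SW}_\delta)$ such that $(A_\delta,\phi_\delta)-(A,\phi)=O(\delta^{-2})$ in every $C^k$ norm.*

### Previous results

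Part (A) is Theorem 3.2 of Nicolaescu [N1]. His Theorem 4.1 is part (B), with $H^1$ convergence and no stated rate, for circle bundles of degree $\ell$ over a surface of genus $h$ such that
$$|\ell|\ge 2h-1,\qquad c_1(L)\in\{0\}\cup\{h-1,\dots,|\ell|-h+1\}\pmod \ell .$$
The numbering and comparisons here refer to the 1996 preprint. For its later revision I rely on the author's summary in [N2].

Mrowka, Ozsváth and Yu [MOY] solved exactly the modified equations in which the adiabatic connection replaces the Levi-Civita connection; see also [N2]. This modification deletes a zeroth-order term $\lambda/(2\delta)$ from the Dirac operator. That term is the source of the difficulty in (A) and (B). I know of no proof of these two statements other than Nicolaescu's.

### What is new

**For (B),** the proof in [N1] perturbs an approximate solution of the full system. It needs an estimate for an eigenvalue of order $\delta^{-1}$ of the linearization, Sobolev constants for the collapsing metrics, and a quantitative contraction argument.

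We cancel the term $\lambda/(2\delta)$ exactly, by adding a multiple of $\eta$ to the connection. For the irreducible solution treated in [N1], this gives the closed formula (9), and no analysis remains. In general, one scalar equation remains, and its linearization is positive and independent of $\delta$.

**For (A),** the proof in [N1] uses the curvature of $g_\delta$ and the maximum principle, a separate decoupling lemma, and unique continuation for second-order operators with non-smooth coefficients.

We keep its starting point, the anticommutator identity (3). One integration by parts then shows that a monopole for $g_\delta$ almost solves a single, fixed elliptic system. The usual compactness argument applies to that system, and the identity theorem for holomorphic functions finishes the proof.

Section 6 proves an additional result, exact decoupling for large $\delta$. It is not used in (A) or (B).

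We use no result of [N1] or [MOY]. The background assumed is Hodge theory, the Lichnerowicz formula, the Sobolev and Rellich theorems, elliptic estimates and regularity for fixed smooth operators, the inverse function theorem, and elementary facts about Riemann surfaces.

## 2. The equations in a flow box

Formulas (1)–(3) below are known [N1, N2, MOY]. We derive them to keep the paper self-contained.

Take a flow box $I\times U$, where $U$ is a disc and $\zeta=\partial_t$. Let $e_1,e_2$ be the horizontal lifts of an oriented orthonormal frame on $U$. Then
$$[e_0,e_j]=0,\qquad \eta([e_1,e_2])=-2\lambda .$$
In the associated spin frame, with the conventions of [N1],
$$c_0=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad c_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad c_2=\begin{pmatrix}0&i\\i&0\end{pmatrix}.$$
Thus $c_0c_1=c_2$, and cyclically. We also write $\alpha,\beta$ for the two coordinates of $\phi$ in this frame. We have
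$$\nabla=d+\tfrac12\kappa\,c_0+a,$$
where $\kappa$ is the pulled-back Levi-Civita connection form of $U$ and $a$ is the connection form of $A$.

By Koszul's formula, the Levi-Civita connection of $g$ differs from the adiabatic connection only in the coefficients
$$g(\nabla^{LC}_{e_0}e_1,e_2)=\lambda,\qquad g(\nabla^{LC}_{e_1}e_2,e_0)=g(\nabla^{LC}_{e_2}e_0,e_1)=-\lambda$$
and their skew-symmetric partners. On spinors the difference is therefore $\frac\lambda2(e^0\otimes c_0-e^1\otimes c_1-e^2\otimes c_2)$, whose Clifford contraction is $\lambda/2$. Passing to $g_\delta$ replaces $(\zeta,\lambda)$ by $(\delta\zeta,\lambda/\delta)$ and leaves $\nabla$ unchanged. Hence
$$D_{A,\delta}=\delta Z_A+T_A+m,\qquad m=\frac{\lambda}{2\delta}. \tag{1}$$
With $F_{jk}=F_A(e_j,e_k)$, the curvature equation in $(\mathrm{SW}_\delta)$ reads
$$iF_{12}=\tfrac12\big(|\alpha|^2-|\beta|^2\big),\qquad F_{20}+iF_{01}=\delta^{-1}\alpha\bar\beta. \tag{2}$$

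The operator $Z_A$ preserves the two summands of $S$, and $T_A$ exchanges them. Since $\zeta$ is divergence free and $c_0$ is parallel, $Z_A$ is symmetric. By (1), so is $T_A$. Finally, $\nabla_0$ commutes with each $c_j$, and $[\nabla_0,\nabla_j]=F_{0j}$ because $\kappa$ is pulled back from $U$. Therefore
$$Z_AT_A+T_AZ_A=\sum_{j=1}^2c_0c_j[\nabla_0,\nabla_j]=F_{20}c_1+F_{01}c_2. \tag{3}$$

## 3. Two lemmas

**Lemma 1.** *Let $(A,\alpha+\beta)$ solve $(\mathrm{SW}_\delta)$, and let $\psi$ be either $\alpha$ or $\beta$. Then*
$$\|T_A\psi\|\le2|m|\,\|\psi\|,\qquad \|\alpha\bar\beta\|\le2|m|\,\|\psi\|,\qquad \delta\|Z_A\psi\|\le3|m|\,\|\psi\|.$$

*Proof.* Drop the subscript $A$. The two components of the Dirac equation are
$$\delta Z\alpha=-T\beta-m\alpha,\qquad \delta Z\beta=-T\alpha-m\beta. \tag{4}$$
By (2) and (3), $\delta(ZT+TZ)\beta=|\beta|^2\alpha$. Pair this with $\alpha$ and use (4):
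$$\|\alpha\bar\beta\|^2=(T\beta,\delta Z\alpha)+(\delta Z\beta,T\alpha)=-\|T\beta\|^2-\|T\alpha\|^2-2m(T\beta,\alpha).$$
Thus
$$E^2:=\|T\alpha\|^2+\|T\beta\|^2+\|\alpha\bar\beta\|^2=-2m(T\beta,\alpha)=-2m(\beta,T\alpha).$$
Cauchy–Schwarz gives $E\le2|m|\,\|\psi\|$ for both choices of $\psi$. This proves the first two inequalities, and (4) gives the third. ∎

**Lemma 2.** *Let $A$ and $\phi=\alpha+\beta$ be smooth, with $F_A(\zeta,\cdot)=0$ and $Z_A\phi=T_A\phi=0$. Then the 1-form*
$$\omega=\bar\alpha\beta\,(e^1+ie^2)$$
*is closed. It vanishes identically only if $\alpha\equiv0$ or $\beta\equiv0$.*

*Proof.* The form is globally defined, since $\omega(X)$ is the Hermitian product $\langle c(X)\beta,\alpha\rangle$.

In a flow box, trivialize $L$ so that $a(\zeta)=0$. Then $\partial_ta=F_A(\zeta,\cdot)=0$, and $Z_A\phi=0$ says that $\partial_t\phi=0$. So the connection and the spinor are pulled back from $U$. There, $T_A\phi=0$ reads
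$$(\nabla_1+i\nabla_2)\beta=0,\qquad(\nabla_1-i\nabla_2)\alpha=0 .$$
Hence $\beta$ and $\bar\alpha$ are holomorphic sections of $K_U^{1/2}\otimes L$ and $K_U^{1/2}\otimes L^{-1}$, where $K_U$ is the canonical bundle. Their product $\omega$ is a holomorphic 1-form on $U$, so it is closed.

By the identity theorem, the interior of the zero set of $\alpha$ is closed in $N$. It is therefore empty unless $\alpha\equiv0$, and the same holds for $\beta$. If neither vanishes identically, both are nonzero on dense open sets, so $\omega\not\equiv0$. ∎

## 4. Proof of (A)

Constants $C$ are independent of $\delta\ge1$ and of the solution.

**An $L^4$ bound.** Let $(A,\phi)$ solve $(\mathrm{SW}_\delta)$. We use the Lichnerowicz formula for the *fixed* metric $g$, whose scalar curvature is $s$:
$$D_{A,1}^2=(\nabla^{LC})^*\nabla^{LC}+\tfrac s4+c(*F_A).$$
By (2),
$$\langle c(*F_A)\phi,\phi\rangle=\tfrac12\big(|\alpha|^2-|\beta|^2\big)^2+\tfrac2\delta|\alpha\bar\beta|^2\ \ge\ \tfrac12|\phi|^4-2|\alpha\bar\beta|^2 .$$
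Since $D_{A,1}=Z_A+T_A+\lambda/2$, Lemma 1 gives
$$\tfrac12\|\phi\|_{L^4}^4\le\|D_{A,1}\phi\|^2+2\|\alpha\bar\beta\|^2+C\|\phi\|^2\le C\|\phi\|^2\le C\|\phi\|_{L^4}^2 .$$
So $\|\phi\|_{L^4}\le C$, and $\|F_A\|\le C$ by (2). Lemma 1 and (2) now yield
$$\|Z_A\phi\|+\|T_A\phi\|+\|\alpha\bar\beta\|+\|F_A-q(\phi)\|\le C/\delta. \tag{5}$$

**Convergence.** What follows is the standard compactness argument of Seiberg–Witten theory (compare [KM]). Fix a smooth connection $B$ on $L$ and write $A_n=B+a_n$. Choose gauges in which $d^*a_n=0$ and the harmonic part of $a_n$ lies in a fixed bounded fundamental domain for the lattice $2\pi i\,H^1(N;\mathbb Z)$. Since $da_n$ is bounded in $L^2$, the forms $a_n$ are bounded in $H^1$. Thus $x_n=(a_n,\phi_n)$ is bounded in $L^4$.

For $x=(a,\phi)$, put
$$Px=\big(da,\ d^*a,\ (Z_B+T_B)\phi\big),\qquad Q(x)=\big(q(\phi)-F_B,\ 0,\ -c(a)\phi\big).$$
By (5),
$$Px_n=Q(x_n)+r_n,\qquad \|r_n\|\to0. \tag{6}$$
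Ellipticity of $d+d^*$ and of the Dirac operator gives
$$\|x\|_{H^1}\le C\big(\|Px\|+\|x\|\big). \tag{7}$$
The map $Q$ is pointwise a polynomial of degree two. As a map $L^4\to L^2$, it is continuous and bounded on bounded sets.

By (6) and (7), $x_n$ is bounded in $H^1$. By Rellich's theorem, a subsequence converges in $L^4$. Along it, $Px_n$ converges in $L^2$ by (6). Applying (7) to differences shows that $x_n$ converges in $H^1$. The limit $x=(a,\phi)$ satisfies $Px=Q(x)$.

**The limit.** Since $x\in L^6$, we have $Q(x)\in L^3$, and so $x\in W^{1,3}$. Hence $x\in L^p$, and then $x\in W^{1,p}$, for every finite $p$. For $p>3$ and $k\ge1$ the space $W^{k,p}$ is an algebra, so induction on $k$ shows that $x$ is smooth.

Put $A=B+a$. Convergence in $H^1$ lets us pass to the limit in each term of (5). This gives
$$Z_A\phi=T_A\phi=0,\qquad F_A=q(\phi),\qquad \alpha\bar\beta=0 .$$
By Lemma 2, $\alpha\equiv0$ or $\beta\equiv0$. ∎

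## 5. Proof of (B)

If $\phi\equiv0$, then $A$ is flat and $(A,0)$ solves every $(\mathrm{SW}_\delta)$. Otherwise, exactly one component of $\phi$ is nonzero. So there is a sign $\epsilon=\pm1$ with
$$c_0\phi=i\epsilon\phi,\qquad iF_A=\tfrac\epsilon2|\phi|^2*\eta .$$

**The ansatz.** For a smooth real function $u$ with $\zeta u=0$, write $du=u_1e^1+u_2e^2$ and set $b=*(\eta\wedge du)=u_1e^2-u_2e^1$. Define
$$A_\delta=A+i\epsilon\Big(\frac{\lambda}{2\delta^2}\,\eta-b\Big),\qquad \phi_\delta=e^u\phi .$$
The terms involving $u$ are the usual complex gauge transformation of vortex theory [Br]. The multiple of $\eta$ is chosen to cancel $m$.

Since $c(b)=-c(du)c_0$, we have
$$T_{A_\delta}\phi_\delta=e^u\big(c(du)-i\epsilon\,c(b)\big)\phi=0,\qquad 
\delta Z_{A_\delta}\phi_\delta=i\epsilon\,m\,c_0\phi_\delta=-m\phi_\delta .$$
By (1), the Dirac equation holds exactly, for every such $u$.

The form $b$ is locally pulled back from $U$, so $db$ is a function times $*\eta$. Differentiating $*du=-\eta\wedge b$ shows that $db=-(\Delta u)*\eta$, where $\Delta=d^*d$. Hence
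$$iF_{A_\delta}=\epsilon\Big(\tfrac12|\phi|^2-\Delta u-\frac{\lambda^2}{\delta^2}\Big)*\eta .$$
Both sides of the second equation in (2) vanish. The first equation in (2) becomes
$$G(u):=\Delta u+\tfrac12|\phi|^2\big(e^{2u}-1\big)=-\frac{\lambda^2}{\delta^2}. \tag{8}$$

**Constant length.** If $|\phi|$ is constant, a constant $u$ solves (8). For $\delta^2>2\lambda^2/|\phi|^2$ we obtain the exact solution
$$\boxed{\,A_\delta=A+\frac{i\epsilon\lambda}{2\delta^2}\,\eta,\qquad 
\phi_\delta=\Big(1-\frac{2\lambda^2}{\delta^2|\phi|^2}\Big)^{1/2}\phi .\,} \tag{9}$$
The adiabatic solution perturbed in Section 4 of [N1] has constant length, so (9) replaces that whole argument.

**The general case.** Equation (8) is of Kazdan–Warner type [KW], but we need only its small solutions. For each $k\ge0$, the map $G:H^{k+2}\to H^k$ is smooth and $G(0)=0$. Its derivative at $0$ is $\Delta+|\phi|^2$. This self-adjoint elliptic operator is invertible, because $N$ is connected and $\phi\not\equiv0$. For large $\delta$, the inverse function theorem gives a solution of (8) with $\|u\|_{H^{k+2}}=O(\delta^{-2})$. It is smooth by elliptic regularity.

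The solution is unique, because
$$\big(G(u)-G(v),\,u-v\big)=\|d(u-v)\|^2+\tfrac12\int_N|\phi|^2(e^{2u}-e^{2v})(u-v)$$
is positive unless $u=v$. In particular, $u$ does not depend on $k$. The flow of $\zeta$ preserves $g$, and it preserves $|\phi|^2$ because $\nabla_0\phi=0$. By uniqueness it preserves $u$, so $\zeta u=0$, as the ansatz requires.

Thus $(A_\delta,\phi_\delta)$ solves $(\mathrm{SW}_\delta)$ and differs from $(A,\phi)$ by $O(\delta^{-2})$ in every $C^k$ norm. ∎

## 6. A supplement: the decoupling is exact

Lemma 1 controls each component in terms of its own norm, however small that norm is. This leads to a stronger conclusion.

**Proposition.** *There is $\delta_0$ such that, for $\delta\ge\delta_0$, every solution of $(\mathrm{SW}_\delta)$ has $\alpha\equiv0$ or $\beta\equiv0$. The convergence in (A) holds in $C^\infty$.*

*Proof.* Suppose there are solutions with $\delta_n\to\infty$, $\alpha_n\not\equiv0$ and $\beta_n\not\equiv0$. By (A), we may assume that $A_n\to A$ in $H^1$, where $A$ is smooth and $F_A(\zeta,\cdot)=0$. Normalize the two components separately:
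$$\hat\alpha_n=\frac{\alpha_n}{\|\alpha_n\|},\qquad \hat\beta_n=\frac{\beta_n}{\|\beta_n\|},\qquad \psi_n=\hat\alpha_n+\hat\beta_n .$$
By Lemma 1, $Z_{A_n}\psi_n$ and $T_{A_n}\psi_n$ tend to $0$ in $L^2$. The elliptic estimate for $Z_A+T_A$ gives
$$\|\psi_n\|_{H^1}\le C\big(1+\|A_n-A\|_{L^4}\|\psi_n\|_{H^1}\big),$$
so $\psi_n$ is bounded in $H^1$. A subsequence converges, weakly in $H^1$ and strongly in $L^4$, to a spinor $\psi=\hat\alpha+\hat\beta$ with
$$\|\hat\alpha\|=\|\hat\beta\|=1,\qquad Z_A\psi=T_A\psi=0 .$$
By ellipticity, $\psi$ is smooth. By Lemma 2, the form $\omega=\overline{\hat\alpha}\,\hat\beta\,(e^1+ie^2)$ is closed and nonzero.

Both $F_A$ and $\omega$ annihilate $\zeta$, so $F_A\wedge\omega=0$. Also, $F_{A_n}-F_A$ is exact. Stokes' theorem and (2) therefore give
$$0=\int_NF_{A_n}\wedge\omega=\frac{\|\alpha_n\|\,\|\beta_n\|}{\delta_n}\int_N\hat\alpha_n\overline{\hat\beta_n}\;\overline{\hat\alpha}\,\hat\beta .$$
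The last integral tends to $\int_N|\hat\alpha|^2|\hat\beta|^2>0$, a contradiction.

Once one component vanishes, (2) and (4) show that the error in (6) is exactly
$$r_n=\Big(0,\ 0,\ -\frac{\lambda}{2\delta_n^2}\,\phi_n\Big).$$
The regularity argument of Section 4 then bounds $x_n$ uniformly in every $W^{k,p}$. Together with convergence in $H^1$, this gives convergence in $C^\infty$. ∎
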